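\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\T}{{\bf T}}
\newcommand{\ep}{\epsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}
\title[Degenerate dispersion vs. anti-diffusion]{Degenerate dispersion vs. anti-diffusion: a well-posedness criterion for linear equations of KdV-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study periodic linear equations of KdV-type in which the coefficient of dispersion may vanish and change sign, and the coefficient of diffusion may be negative. We give a necessary and sufficient condition for well-posedness in $C^\infty$. Each zero of the dispersion must be of one of four explicit types, and a certain average must be non-negative whenever all of the zeros transmit waves. The coefficients are smooth and may depend on time, provided that their most degenerate zeros do not change type; an example shows that this proviso cannot be dropped. In particular, we classify all time-independent equations whose two leading coefficients have no common zero of infinite order. We also find the exact loss of derivatives, which is by a factor between one and nine. This characterizes well-posedness in all Sobolev spaces of high order.
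\end{abstract}

\maketitle

\section{Introduction}

We consider the evolution equation
\be\label{eq}
u_t=Lu+f,\qquad L=a\partial_x^3+b\partial_x^2+c\partial_x+d,
\ee
where $x\in\T=\R/2\pi\Z$, $t\in[0,T]$, and the coefficients are real functions of $x$ and $t$. Wherever $b<0$, the second term of $L$ is a backwards heat operator. Ambrose and Wright \cite[Theorem 1]{AW} showed that dispersion can hold this term in check. They proved that \eqref{eq} is well-posed in $H^n$, $n\ge4$, if $a$ never vanishes and the average modified diffusion
\be\label{delta}
\bar\delta(t)=\frac1{2\pi}\int_\T\frac{b(x,t)}{|a(x,t)|}\,dx
\ee
is non-negative. They proved a converse for time-independent coefficients, and asked which of their hypotheses are necessary \cite[Remark 3]{AW}.

Here we allow $a$ to vanish, and we find a condition which is both necessary and sufficient. The answer involves the first-order coefficient $c$, which plays no role when $a\neq0$. For example,
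$$u_t=\sin^4(x)\,u_{xxx}+\gamma u_x$$
is ill-posed in $C^\infty$ for every $\gamma>0$, and well-posed for every $\gamma\le0$. To keep the solution in $H^s$ one needs about $3s$ derivatives of the data if $\gamma<0$, and about $9s$ if $\gamma=0$.

The non-degenerate problem is by now well understood. On the line, Craig, Kappeler and Strauss \cite{CKS} treated $b\ge0$, and Akhunov \cite{Ak} found a sharp condition on the primitive of $b/|a|$. Fully nonlinear equations were studied in \cite{AAW} and, on the circle, by Roy \cite{Roy}. Roy also obtained parabolic smoothing in one direction of time together with ill-posedness in the other.

Less is known when $a$ has zeros. Craig and Goodman \cite{CG} used geometric optics to exhibit ill-posedness in a degenerate model, and a nonlinear example is in \cite{ASWY}. Jeong and Oh \cite{JO} proved norm inflation and non-existence for quasilinear equations near a cubic zero, by combining the growth of the frequency with the effect of $b$ on the amplitude. Germain, Harrop-Griffiths and Marzuola \cite{GHM} constructed solutions of a quasilinear equation, in weighted spaces, when the dispersion vanishes faster than cubically. Arias Junior and Ascanelli \cite{AA} gave sufficient conditions when $a$ depends only on $t$ and vanishes at $t=0$. For symmetric second-order operators on the circle with zeros of finite order, essential self-adjointness was characterized by Colin de Verdi\`ere and Le Bihan \cite{CL}. We know of no earlier classification for \eqref{eq} which allows $a$ to vanish at points in space.

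Our existence proof replaces the gauge of \cite{AW} by a weight in phase space, in the manner of Doi \cite{Doi}. The main point is to find a weight which remains usable at the zeros of $a$. We prove ill-posedness by showing that the equation smooths backwards in time. This principle appears in \cite{Ts,Roy}, and our inductions follow the pattern of the gain of regularity in \cite{CKS}.

In Section 2 we state the criterion (Theorem \ref{main}) and the loss of derivatives (Theorem \ref{loss}), and we prove the positive halves of both. Section 3 contains the converses. In Section 4 we prove Theorem \ref{finite}, which extends the theorem of \cite{AW} to vanishing $a$ under the same finite regularity as is assumed there. Section 5 describes the limits of the criterion.

\section{The degenerate linear problem}

\subsection{Main ideas and instructive examples}

We begin with a heuristic, which is not used in the proofs. Set
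$$\omega=a\xi^3-c\xi,\qquad \beta_s=b+\left(s-\tfrac32\right)a_x .$$
A wave packet follows the rays $\dot x=\omega_\xi$, $\dot\xi=-\omega_x$, and its $H^s$ norm decays at about the rate $\beta_s\xi^2$. Suppose that $a=\alpha x^m$, and that a packet of initial frequency $\xi_0$ travels towards $x=0$. If $b$ vanishes to lower order than $a_x$, then diffusion decides its fate. Otherwise the issue is how fast its frequency grows.

When $c=0$, the frequency blows up in finite time if $m<3$ and grows like $\exp(C\xi_0^2t)$ if $m=3$; see \cite{GHM,JO}. If $m\ge4$, it reaches only $\xi_0^{3(m-1)/(m-3)}$ in unit time. A constant $c\neq0$ changes the picture. If $m$ is even and $\alpha c<0$, conservation of $\omega$ gives $|\xi|\le C\xi_0^3$, and the packet passes through the zero. It can then circle $\T$ many times, so the average \eqref{delta} matters again. If instead $ac>0$ on the side from which the packet comes, the ray $a\xi^2=c$ reaches infinite frequency in finite time.

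We now fix our terms. Write $\|\cdot\|_s$ for the norm of $H^s(\T)$. Equation \eqref{eq} is {\it well-posed in $C^\infty$} if two things hold. First, for every $t_0\in[0,T)$ and all smooth $u_0$ and $f$, there is a unique smooth solution on $[t_0,T]$ with $u(t_0)=u_0$. Second, for each $s$ there are $k$ and $C$, independent of $t_0$, $u_0$ and $f$, such that
\be\label{est}
\sup_{t_0\le t\le T}\|u(t)\|_s\le C\Big(\|u_0\|_k+\int_{t_0}^T\|f(t)\|_k\,dt\Big).
\ee
It is {\it well-posed in $H^s$} if, for every $t_0$, $u_0\in H^s$ and $f\in L^1([t_0,T];H^s)$, there is a unique solution in $C([t_0,T];H^s)$, and \eqref{est} holds with $k=s$.

At a zero $(z,t)$ of $a$, let $m\ge1$ and $p\ge0$ be the orders, possibly infinite, to which $a(\cdot,t)$ and $b(\cdot,t)$ vanish at $z$. We call the zero {\it diffusive} if $p<\infty$ and $p\le m-2$, and {\it dispersive} if $m<\infty$ and $p\ge m-1$. At a dispersive zero we set
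$$\alpha=\frac{\partial_x^ma(z,t)}{m!},\qquad \kappa=\lim_{x\to z}\frac{b(x,t)}{a_x(x,t)} .$$
A zero is {\it singular} if $a_x$ and $b$ both vanish there.

\begin{assumption}\label{smooth}{\bf The coefficients are smooth:}
$a,b,c,d\in C^\infty(\T\times[0,T])$.
\end{assumption}

\begin{assumption}\label{type}{\bf The singular zeros do not change type:}
They form finitely many disjoint smooth curves $x=z_j(t)$, $0\le t\le T$. Each curve consists either of diffusive zeros with constant $p$, or of dispersive zeros with constant $m$. In the second case the drift
$$\gamma(t)=c(z_j(t),t)+\dot z_j(t)$$
is either identically zero or never zero.
\end{assumption}

Nothing is assumed about the other zeros. Thus Assumption \ref{type} is vacuous if $a$, $a_x$ and $b$ have no common zero. It also holds for all time-independent coefficients, unless $a$ and $b$ vanish to infinite order at the same point.

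We say that a zero is
\begin{itemize}
\item {\it absorbing} if it is diffusive, $p$ is even and $\partial_x^pb>0$;
\item {\it repelling} if it is dispersive, $m$ is odd and $\alpha>0$;
\item {\it blocking} if it is dispersive, not repelling, $m\ge4$ and $\gamma=0$;
\item {\it transparent} if it is dispersive, $m\ge4$ is even and $\alpha\gamma<0$.
\end{itemize}
If all zeros of $a(\cdot,t)$ are transparent, then $a(\cdot,t)$ does not change sign and $b/|a|$ has at most simple poles. We then define $\bar\delta(t)$ as the principal value of \eqref{delta}.

Our main result is the following.

\begin{theorem}\label{main}
Under Assumptions \ref{smooth} and \ref{type}, equation \eqref{eq} is well-posed in $C^\infty$ if and only if
\begin{enumerate}
\item[(i)] every zero of $a$ is absorbing, repelling, blocking or transparent, and
\item[(ii)] $\bar\delta(t)\ge0$ at each time $t$ at which $a(\cdot,t)$ has no zeros or only transparent zeros.
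\end{enumerate}
\end{theorem}

To measure the loss of derivatives, assign to each zero the factor
$$
\vartheta_z=\begin{cases}1&\text{if it is absorbing or repelling,}\\
3&\text{if it is transparent,}\\
3(m-1)/(m-3)&\text{if it is blocking.}\end{cases}
$$
Let $\vartheta\in[1,9]$ be the largest of these factors, with $\vartheta=1$ if there are no zeros. Let $s_*$ be the supremum of $\frac32-\kappa$ over the repelling zeros, with $s_*=-\infty$ if there are none.

\begin{theorem}\label{loss}
Suppose that Assumptions \ref{smooth} and \ref{type} and conditions (i) and (ii) hold.
\begin{enumerate}
\item There is $C_0$ such that, for all large $s$, estimate \eqref{est} holds with $k=\vartheta s+C_0$ and fails with $k=\vartheta s-C_0$.
\item We have $s_*<\infty$. If $\vartheta=1$, then \eqref{est} holds with $k=s$ for every real $s>s_*$, and \eqref{eq} is well-posed in $H^s$ for every $s>s_*+3$.
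\end{enumerate}
\end{theorem}

Well-posedness in all Sobolev spaces of high order implies, by uniqueness, well-posedness in $C^\infty$ with $k=s$. So we obtain:

\begin{cor}\label{sob}
Under Assumptions \ref{smooth} and \ref{type}, equation \eqref{eq} is well-posed in $H^s$ for all large $s$ if and only if every zero of $a$ is absorbing or repelling, and $\bar\delta(t)\ge0$ whenever $a(\cdot,t)$ has no zeros.
\end{cor}

\begin{remark}
For $m\ge1$, the equation $u_t=\sin^m(x)u_{xxx}$ is well-posed in $C^\infty$ exactly when $m\ge4$. The equation
$$u_t=\sin^4(x)(u_{xxx}-u_{xx})+\gamma u_x$$
is well-posed in $C^\infty$ exactly when $\gamma=0$. Condition (i) fails for $\gamma>0$, and condition (ii) fails for $\gamma<0$.
\end{remark}

\begin{remark}
It is suggested in \cite[Remark 3]{AW} that a simple zero of $a$ should cause ill-posedness. In $C^\infty$ this is so if $a_x<0$ there, whatever $b$ may be. It need not be so if $a_x>0$. The equation
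$$u_t=\sin(x)(1+\cos(x))u_{xxx}-\cos(x)u_{xx}$$
has a simple repelling zero at $0$ and an absorbing zero at $\pi$. It is well-posed in $H^s$ for $s>5$, although the anti-diffusion is strongest at a point where the dispersion vanishes.
\end{remark}

\subsection{The change of variables and key estimate}\label{key}

Let $x=X(y,t)$ be the flow of a smooth vector field on $\T$ which equals $\dot z_j(t)$ near each $z_j(t)$. In the variable $y$ the equation has the same form, with $a$ and $b$ replaced by
$$aX_y^{-3}\qquad\text{and}\qquad bX_y^{-2}-3aX_{yy}X_y^{-4}.$$
Near the singular curves the map is a translation, and its only effect is to replace $c$ by $c+\dot z_j$. The types, the numbers $\kappa$ and $\bar\delta$, and the Sobolev spaces are unchanged. From now on we therefore take each $z_j$ to be constant, so that $\gamma=c(z_j,t)$. The reflection $x\to-x$ also preserves these data. It changes the sign of $\gamma$, and it changes the sign of $\alpha$ exactly when $m$ is even.

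Near a dispersive singular curve, $a$ is $(x-z_j)^m$ times a non-vanishing smooth function. Hence no other zeros accumulate on such a curve.

For the rest of Section 2 we assume (i) and (ii). Let $Z\subset\T$ be the finite set of positions of the blocking and transparent curves. With a parameter $R\ge1$, put
$$\lambda=(R^2+\xi^2)^{1/2},\qquad \ell=\operatorname{dist}(x,Z)+\lambda^{-2/3},$$
where the distance is $1$ if $Z$ is empty. Let $\Sigma^n$ be the class of symbols $r(x,\xi,t)$, periodic in $x$, which satisfy
$$|\partial_x^i\partial_\xi^jr|\le C_{ij}(\ell\lambda)^n\ell^{-i}\lambda^{-j}$$
uniformly in $t$. On $Z$ we have $a$ vanishing to order at least three and $b$ to order at least two. Also $\ell^3\lambda^2\ge1$. It follows that
\be\label{classes}
\omega\in\Sigma^3,\qquad b\xi^2,\ \beta_0\xi^2\in\Sigma^2,\qquad d\in\Sigma^0 .
\ee
We write $\Op(r)v=\sum_{\xi\in\Z}r(x,\xi)\widehat v(\xi)e^{ix\xi}$, so that $L=\Op(-i\omega-b\xi^2+d)$. This is the usual quantization on the line, applied to periodic functions. We use the standard calculus of type $(1,\frac23)$ with the weight function $\lambda$, whose constants do not depend on $R$ \cite{Ku}. In particular, symbols in $\Sigma^0$ give bounded operators on $L^2$.

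We also need the Fefferman--Phong inequality in the form of \cite[Theorem 18.6.8]{Ho}. It states that if $g$ is a $\sigma$-temperate metric with $h^2=\sup g/g^\sigma\le1$, then the Weyl quantization of a non-negative symbol in $S(h^{-2},g)$ is bounded below on $L^2(\R)$. We take $g=\ell^{-2}dx^2+\lambda^{-2}d\xi^2$, for which $h=(\ell\lambda)^{-1}$ and $S(h^{-2},g)=\Sigma^2$.

This metric is slowly varying because $\ell$ is Lipschitz in $x$. To see that it is temperate, let $(y,\eta)$ be at distance $\Delta$ from $(x,\xi)$ in the metric $g^\sigma_{(x,\xi)}=\lambda^2dx^2+\ell^2d\xi^2$. Then $|x-y|\le\Delta\lambda^{-1}$ and $|\xi-\eta|\le\Delta\lambda^{2/3}$. These bounds control the ratios of the values of $\lambda$, and then of $\ell$, at the two points by a power of $1+\Delta$.

For real $r\in\Sigma^2$, the symmetric part of $\Op(r)$ differs from the Weyl quantization of $r$ by a bounded operator. The inequality passes to $\T$ if we test it on $\varphi(\ep x)v(x)$, with $\varphi\in C_c^\infty(\R)$ and $v$ periodic, and let $\ep\to0$. Thus
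\be\label{FP}
0\le r\in\Sigma^2\quad\Longrightarrow\quad \re\langle\Op(r)v,v\rangle\ge-C\|v\|_0^2 .
\ee

Write $\{\omega,\Phi\}=\omega_\xi\Phi_x-\omega_x\Phi_\xi$. The next lemma reduces energy estimates to an inequality between functions.

\begin{lemma}\label{heart}
Let $\Phi(x,\xi,t)$ be real, smooth and periodic in $x$. Suppose that, uniformly in $R$ and $t$,
\be\label{symb}
|\Phi|\le C(1+\log\lambda),\qquad \Phi_t\in\Sigma^1,\qquad
|\partial_x^i\partial_\xi^j\Phi|\le C_{ij}\ell^{-i}\lambda^{-j}\quad(i+j\ge1).
\ee
Suppose also that, for each $R$,
\be\label{ray}
\Phi_t+\{\omega,\Phi\}-\beta_0\xi^2\le C .
\ee
If $R$ is large, then $M=\Op(e^\Phi)$ is invertible on smooth functions and on distributions, and $M^{-1}$ has the same order as $\Op(e^{-\Phi})$. Moreover $\widetilde L=MLM^{-1}+M_tM^{-1}$ has order three, and
\be\label{diss}
\re\langle\widetilde Lv,v\rangle\le C\|v\|_0^2,\qquad v\in H^3 .
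\ee
\end{lemma}

\pf
The symbol of $\Op(r)\Op(r')$ has the expansion $\sum_j\frac{(-i)^j}{j!}\partial_\xi^jr\,\partial_x^jr'$. For the symbols which occur here, the $j$th term gains the factor $(\ell\lambda)^{-j}\le\lambda^{-j/3}$. By taking enough terms we make each remainder as smoothing as we like, and we omit these remainders.

Both $M\Op(e^{-\Phi})$ and $\Op(e^{-\Phi})M$ have the form $I+E$, where $E$ has order $-1/3$ uniformly in $R$. Since $\lambda\ge R$, the norm of $E$ on $L^2$ is $O(R^{-1/3})$. For large $R$ we invert $I+E$ by a Neumann series. This proves the claims about $M^{-1}$, and shows that its symbol is $e^{-\Phi}(1+ir_{-1}+r_{-2})$. Here and below $r_n\in\Sigma^n$, and $r_{-1}$ and $r_1$ are real.

By \eqref{classes}, the symbol of $[M,L]+M_t$ is
$$e^\Phi\big(\{\omega,\Phi\}+\Phi_t+ir_1+r_0\big).$$
Indeed, the term $j=1$ for $-i\omega$ gives the bracket. The term $j=2$ for $-i\omega$ and the term $j=1$ for $-b\xi^2$ are imaginary and lie in $e^\Phi\Sigma^1$. All other terms of the commutator lie in $e^\Phi\Sigma^0$. Since $\{\omega,\Phi\}+\Phi_t$ is a real symbol in $\Sigma^2$, composition with $M^{-1}$ gives
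$$\widetilde L=L+\Op\big(\{\omega,\Phi\}+\Phi_t+ir_1+r_0\big)$$
with new $r_1$ and $r_0$. The symmetric part of $\Op(ir_1)$ has its symbol in $\Sigma^0$. Integration by parts gives
$$\re\langle Lv,v\rangle=-\int\beta_0|v_x|^2\,dx+O(\|v\|_0^2)=\re\langle\Op(-\beta_0\xi^2)v,v\rangle+O(\|v\|_0^2).$$
Now \eqref{diss} follows from \eqref{ray} and \eqref{FP}.
\done

\subsection{Selection of $\Phi$}\label{select}

In this subsection the terms $O(1)$ in brackets may depend on $R$. For $z\in Z$, let $\chi_z(x)$ be a non-negative cutoff, at most $1$, which equals $1$ near $z$. We take the supports to be small and disjoint, and to contain no other zeros of $a$. To define the weight near $z$, place $z$ at the origin.

If $z$ is transparent, then $a$ and $-c$ have the same sign near $z$. We set
$$G_z=\log|a-c\lambda^{-2}| .$$
If $z$ is blocking, we set
$$\rho=(x^{2m-2}+\lambda^{-4})^{1/(2m-2)},\qquad G_z=\log|a/x^m|+m\log\rho,\qquad \Theta_z=x/\rho .$$
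In the first case $|a-c\lambda^{-2}|$ is comparable to $(|x|+\lambda^{-2/m})^m$. In the second, $\rho$ is comparable to $|x|+\lambda^{-2/(m-1)}$. Since $m\ge4$, both of these lengths are at least $\ell$ on the support of $\chi_z$. Differentiation then shows that $\chi_zG_z$ and $\chi_z\Theta_z$ satisfy \eqref{symb}, and that $\chi_z\partial_tG_z\in\Sigma^0$. We also have
\be\label{size}
-3(1-\vartheta_z^{-1})\log\lambda-C\le G_z\le C .
\ee
On the support of $\chi_z'$ we have $G_z=\log|a|+O(\lambda^{-2})$ and $\Theta_z=\sgn x+O(\lambda^{-2})$.

\begin{lemma}\label{bracket}
On the support of $\chi_z$, we have $\{\omega,G_z\}=3a_x\xi^2+O(1)$ and $\{\omega,\Theta_z\}=O(1)$.
\end{lemma}

\pf
In the transparent case put $H=a-c\lambda^{-2}$, so that $|H|$ is comparable to $|a|+\lambda^{-2}$. Then
$$\omega_\xi H_x=3aa_x\xi^2-ca_x+O(|H|),\qquad \omega_xH_\xi=2ca_x+O(|H|).$$
Hence $\{\omega,H\}=3a_x\xi^2H+O(|H|)$, and we divide by $H$.

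In the blocking case $c=O(x)$. Therefore $c\partial_x$ and $c_x\xi\partial_\xi$ give bounded functions when applied to $G_z$ or $\Theta_z$. For the remaining terms we compute
\begin{gather*}
\partial_xG_z-\frac{a_x}{a}=-\frac mx\lambda^{-4}\rho^{2-2m},\qquad
\partial_x\Theta_z=\lambda^{-4}\rho^{1-2m},\\
|\partial_\xi G_z|+|\partial_\xi\Theta_z|\le C\lambda^{-5}\rho^{2-2m}.
\end{gather*}
Since $|a/x|+|a_x|\le C\rho^{m-1}$, each of them contributes $O(\lambda^{-2}\rho^{1-m})=O(1)$.
\done

Next we record what happens at the other zeros. Let $Y$ be the set of absorbing and repelling zeros. It is closed, because no other zeros accumulate on the blocking and transparent curves.

\begin{lemma}\label{good}
We have $s_*<\infty$. If $k(t)>s_*$ is smooth, then $\beta_k\ge0$ in a neighborhood of $Y$. For each $(z,t)\in Y$ there is $\ep>0$ such that, with $p'=\min(p,m-1)$,
\be\label{nonint}
\beta_k(x,t)\ge\ep|x-z|^{p'},\qquad |a(x,t)|\le C|x-z|^{p'+1}
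\ee
for $x$ near $z$.
\end{lemma}

\pf
Suppose that $\kappa\to-\infty$ along a sequence of repelling zeros. Since $\kappa$ is bounded on the singular curves, these zeros are eventually simple, with $b<0$ and $a_x\to0$. A limit point has $a_x=0$, and it does not lie on a dispersive singular curve. So it is absorbing. But $b\ge0$ near an absorbing zero, a contradiction.

At a non-singular zero in $Y$ we have $p'=0$ and $\beta_k>0$. Near a singular curve in $Y$, the function $\beta_k$ is $(x-z)^{p'}$ times a positive smooth function, and $p'$ is even. Both claims follow.
\done

Given a smooth function $k(t)>s_*$, put $k_z=k+\kappa_z-\frac32$, where $\kappa_z(t)$ is the value of $\kappa$ at $z\in Z$. Our weight is
\be\label{Phi}
\Phi=k\log\lambda+\frac13\sum_{z\in Z}k_z\chi_zG_z+\nu(t)\chi_{z_0}\Theta_{z_0}+\phi(x,t).
\ee
Here $z_0$ is one blocking point; if there is none, that term is omitted. The first two terms balance the growth of the frequency against $b$ near $Z$. The third allows the gauge $\phi$ to jump across a point which waves cannot cross.

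\begin{lemma}\label{choice}
There are smooth $\nu$ and $\phi$, independent of $R$, such that
$$\{\omega,\Phi\}-\beta_0\xi^2=-q(x,t)\xi^2+O(1)\quad\text{with}\quad q\ge0 .$$
If $a$ has no zeros or only transparent zeros, we may take $q=\bar\delta|a|$.
\end{lemma}

\pf
We have $\{\omega,\log\lambda\}=-a_x\xi^2+O(1)$ and $\{\omega,\phi\}=3a\phi_x\xi^2+O(1)$. With Lemma \ref{bracket}, this gives the stated identity with
$$q=B-3a\big(\phi_x+\nu\sgn(x-z_0)\chi_{z_0}'\big),\qquad
B=\beta_k-\sum_{z\in Z}k_z\big(\chi_za_x+a\chi_z'\log|a|\big).$$
Near $z\in Z$ we have $B=b-\kappa_za_x=O((x-z)^m)$, so $B/a$ is smooth there. Near $Y$ we have $B=\beta_k\ge0$. Choose a smooth $\eta(x,t)$ with values in $[0,1]$, equal to $1$ near $Y$ and supported where $B\ge0$. Then $\psi=(1-\eta)B/a$ extends smoothly to $\T\times[0,T]$, and $B-a\psi=\eta B\ge0$. The only obstacle to taking $3\phi_x=\psi$ is that $I(t)=\int_\T\psi\,dx$ may not vanish.

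If there is a blocking point, take $\nu=-I/6$ and $3\phi_x=\psi-3\nu\sgn(x-z_0)\chi_{z_0}'$. This has mean zero, because $\int\sgn(x-z_0)\chi_{z_0}'\,dx=-2$. It gives $q=\eta B$.

Suppose that there is no blocking point. Since $q$ is affine in $\phi$, a partition of unity in time shows that it is enough to construct $\phi$ for $t$ near a given $t_0$. There are two cases.

First suppose that $(z,t_0)\in Y$ for some $z$. Fix a short interval $(z,z+r)$ on which $\eta(\cdot,t_0)=1$, $B(\cdot,t_0)=\beta_k(\cdot,t_0)$ and \eqref{nonint} holds. The function $1/(x-z)$ is not integrable there. So for any $\ep'>0$ there is $\zeta\in C_c^\infty(z,z+r)$ with $\int\zeta\,dx=1$ and $0\le\zeta\le\ep'/(x-z)$. If $\ep'$ is small, then $|Ia|\zeta<\eta B$ on the support of $\zeta$ at $t=t_0$, and hence for $t$ near $t_0$. Taking $3\phi_x=\psi-I\zeta$ gives $q=\eta B+Ia\zeta\ge0$.

Otherwise, all zeros are transparent for $t$ near $t_0$, and $a$ has one sign. Away from $Z$,
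$$\frac Ba=\frac ba+\partial_x\Big[\Big(k-\frac32-\sum_{z\in Z}k_z\chi_z\Big)\log|a|\Big].$$
Near $z\in Z$ the expression in square brackets is $-\kappa_z\log|a|$. Its values at $z\pm\ep$ differ by $o(1)$, so the last term has principal value zero. Thus the average of $B/|a|$ is $\bar\delta$. We take $3\phi_x=B/a-\bar\delta\sgn a$, and then $q=\bar\delta|a|\ge0$ by (ii).
\done

The weight \eqref{Phi} satisfies \eqref{symb}. If $k$ is so large that every $k_z$ is positive, then \eqref{size} gives
\be\label{order}
(k/\vartheta-C_1)\log\lambda-C\le\Phi\le k\log\lambda+C,
\ee
where $C_1$ does not depend on $k$. If $Z$ is empty, then $\Phi=k\log\lambda+O(1)$ for every $k>s_*$.

\subsection{Well-posedness of \eqref{eq}}

We now prove the sufficiency in Theorem \ref{main}, the upper bound in part (1) of Theorem \ref{loss}, and part (2) of that theorem.

\medskip\pf
Take $k(t)=k_0-Kt$, where $k_0$ is large and $K=8\max_{z,t}|\dot\kappa_z|$, or $K=0$ if $Z$ is empty. By \eqref{size}, $-\frac83\log\lambda-C\le G_z\le C$. Therefore
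\begin{align*}
\Phi_t&=-K\Big(\log\lambda+\frac13\sum_z\chi_zG_z\Big)+\frac13\sum_z\dot\kappa_z\chi_zG_z+O(1)\\
&\le\Big(-\frac K9+\frac89\max|\dot\kappa_z|\Big)\log\lambda+C=C .
\end{align*}
Together with Lemma \ref{choice}, this is \eqref{ray}, and Lemma \ref{heart} applies.

The function $v=Mu$ must solve $v_t=\widetilde Lv+Mf$. By \eqref{diss}, Gronwall's inequality and \eqref{order}, every solution in $C([t_0,T];H^{k_0+4})$ with smooth $f$ satisfies \eqref{est} with
$$k=k_0,\qquad s=(k_0-KT)/\vartheta-C_1 .$$
This is the required upper bound. Applied with one fixed $k_0$, it also gives uniqueness in $C([t_0,T];H^{k_1})$ for a fixed $k_1$.

For existence, let $u_0$ and $f$ be smooth, and project the equation for $v$ onto trigonometric polynomials of degree at most $N$. The projection preserves \eqref{diss}. The solutions of these linear systems of ordinary differential equations are thus bounded in $L^\infty([t_0,T];L^2)$, and their time derivatives are bounded in $L^\infty([t_0,T];H^{-3})$. A subsequence converges to a solution $v$. Then $u=M^{-1}v$ solves \eqref{eq} and lies in $L^\infty([t_0,T];H^s)\cap C([t_0,T];H^{s-1})$, with $s$ as above. As $k_0\to\infty$ we have $s\to\infty$, and these solutions coincide by uniqueness. So $u$ is smooth in $x$, and then in $t$ by the equation.

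If $\vartheta=1$, then $Z$ is empty and we may take $k\equiv s$ for any $s>s_*$. In this case $\|Mu\|_0$ is equivalent to $\|u\|_s$, so \eqref{est} holds with $k=s$. Approximating the data by smooth functions gives a solution in $C([t_0,T];H^s)$. If $s>s_*+3$, we apply the weight with $k\equiv s-3$ to the difference of two such solutions. The resulting $v$ lies in $C([t_0,T];H^3)$, so \eqref{diss} gives uniqueness.
\done

\section{Ill-posedness and loss of derivatives}

In this section $u$ is a smooth real solution of \eqref{eq} with $f=0$. For an integer $k\ge0$, the function $w=\partial_x^ku$ satisfies
$$w_t=aw_{xxx}+b_kw_{xx}+c_kw_x+\sum_{i\le k}d_{ki}\partial_x^iu,$$
where $b_k=b+ka_x$, $c_k=c+kb_x+\binom k2a_{xx}$, and the $d_{ki}$ are bounded. For a weight $W(x)$, integration by parts gives
\be\label{ident}
\frac d{dt}\int Ww^2\,dx=\int\Big(P_k[W]w_x^2+Q_k[W]w^2+2Ww\sum_{i\le k}d_{ki}\partial_x^iu\Big)dx,
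\ee
where
$$P_k[W]=3(aW)_x-2b_kW,\qquad Q_k[W]=-(aW)_{xxx}+(b_kW)_{xx}-(c_kW)_x .$$
Let $W\ge0$, and let $\theta(t)\ge0$ vanish at $t_0+\tau$. Multiplying \eqref{ident} by $\theta$ and integrating over $[t_0,t_0+\tau]$, we find
\begin{multline}\label{back}
\theta(t_0)\int Ww(t_0)^2\,dx+\iint\theta\big(P_k[W]w_x^2+Q_k[W]w^2\big)\,dx\,dt\\
\le C\iint W\Big((|\theta'|+\theta)w^2+\theta\sum_{i<k}|\partial_x^iu|^2\Big)dx\,dt .
\end{multline}
When $P_k[W]>0$, this bounds derivatives of the {\it initial data} by lower derivatives of the solution. Iterating it will contradict \eqref{est}.

\subsection{Ill-posedness at dispersive zeros}

\begin{lemma}\label{disp}
Suppose that $x=0$ is a dispersive zero of constant order $m$ for $0\le t\le\tau$, with $\alpha<0$. Let $s$ be a large integer, let $j\ge1$, and assume one of the following:
\begin{enumerate}
\item[(a)] $m=1$, or $m=3$ and $\gamma=0$;
\item[(b)] $m=2$, or $m\ge3$ and $\gamma<0$;
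\item[(c)] the zero is blocking or transparent, and $j\le(\vartheta_z-1)s-C_2$.
\end{enumerate}
Here $C_2$, and how large $s$ must be, depend only on the coefficients. Then there are an open interval $J$ and a constant $C$, independent of $u$, such that
\be\label{gain}
\|\partial_x^{s+j}u(0)\|_{L^2(J)}\le C\mathcal N,\qquad \mathcal N=\sup_{0\le t\le\tau}\|u(t)\|_{s+1}.
\ee
\end{lemma}

\pf
Let $\Omega_r=(-r,r)$ if $m=1$, and $\Omega_r=(0,r)$ otherwise. We use the weights $W=|x|^\sigma\chi(x)$ on $\Omega_r$. The cutoff $\chi\ge0$ equals $1$ for $|x|\le r/2$, vanishes near $|x|=r$, and is non-increasing in $|x|$. We will have $\sigma=0$ if $m=1$, and integer $\sigma\ge1$ if $m\ge2$. In the latter case $aW=O(x^3)$, $b_kW=O(x^2)$ and $c_kW=O(x)$. So there are no boundary terms at $x=0$, and \eqref{back} holds on $\Omega_r$.

Since $\alpha<0$, we have $a\chi'\ge0$ on $\Omega_r$ for small $r$. Also $b=\kappa a_x+O(x^m)$. Hence
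\be\label{P}
P_k[W]\ge|\alpha|\chi|x|^{\sigma+m-1}\big(2m(k+\kappa)-3(m+\sigma)+O(x)\big).
\ee
We argue by induction on $j$, with $k=s+j$. At each step we shrink $r$ and $\tau$, without changing the notation.

{\it Cases (a) and (c).} Put $\mu=m$ if the zero is transparent and $\mu=m-1$ otherwise, and take $\sigma=\mu j$. The right side of \eqref{P} is at least $\ep\chi|x|^{\mu j+m-1}$ for small $r$, provided that
$$(3\mu-2m)j<2m(s+\kappa)-3m .$$
In case (a) we have $3\mu-2m\le0$, so this holds for all $j$. In case (c) we have $2m/(3\mu-2m)=\vartheta_z-1$, so it holds in the stated range.

If $m=1$, then $Q_k[W]$ is bounded. If $m\ge3$, then $c_k=\gamma+O(x)$, and so $|Q_k[W]|\le C(x^\sigma+|\gamma|x^{\sigma-1})$. In every case,
$$W+|Q_k[W]|\le C|x|^{\mu(j-1)+m-1}.$$
Define
$$D_j=\int_0^\tau\int_{\Omega_r}|x|^{\mu j+m-1}\sum_{i\le s+j+1}|\partial_x^iu|^2\,dx\,dt .$$
Then $D_0\le C\mathcal N^2$. With $\theta=\tau-t$, inequality \eqref{back} gives
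\be\label{step}
\int W|\partial_x^{s+j}u(0)|^2\,dx+D_j\le CD_{j-1},
\ee
where $D_j$ is computed with $r/2$ and $\tau/2$. Induction proves \eqref{gain}, with $J$ any interval whose closure lies in $(0,r/2)$ at the last step.

{\it Case (b).} Now take $\sigma=1$ for every $j$. For large $s$, \eqref{P} gives $P_k[W]\ge\ep\chi x^m$. At $x=0$ we compute
$$Q_k[W]=-\gamma\quad\text{if }m\ge3,\qquad Q_k[W]=|\alpha|k^2+O(k)\quad\text{if }m=2 .$$
Both values are positive when $s$ is large. Hence $Q_k[W]\ge2\ep-Cx^m$ on $(0,r)$, for some $\ep>0$. Take $\theta=(\tau-t)^m$. By Young's inequality, for any $\ep'>0$,
$$(|\theta'|+\theta)W\le C(\tau-t)^{m-1}x\le\ep'\theta+C_{\ep'}x^m .$$
So the term in $w^2$ on the right side of \eqref{back} is absorbed by $Q_k[W]$, up to a multiple of $\iint x^mw^2\,dx\,dt$. We obtain \eqref{step} again, this time with
$$D_j=\int_0^\tau\int_0^r\Big(x^m|\partial_x^{s+j+1}u|^2+\sum_{i\le s+j}|\partial_x^iu|^2\Big)dx\,dt .$$
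The same induction completes the proof.
\done

If \eqref{est} holds for the exponents $s+1$ and $k$, then \eqref{gain} gives $\|\partial_x^{s+j}u_0\|_{L^2(J)}\le C\|u_0\|_k$ for all smooth $u_0$. Rapidly oscillating data supported in $J$ then force $k\ge s+j$.

Now consider a dispersive zero which is not repelling, blocking or transparent. If it is simple, it lies on a smooth curve of simple zeros over some interval of time, and we straighten that curve as in Section \ref{key}. If it is not simple, it lies on a singular curve. After a reflection if necessary, we are in case (a) or (b). Then $j$ is arbitrary, so no $k$ will do, and \eqref{eq} is ill-posed.

At a blocking or transparent zero we can again arrange that $\alpha<0$. Case (c) gives $k\ge\vartheta_zs-C$. This proves the lower bound in Theorem \ref{loss} when $\vartheta>1$. When $\vartheta=1$, the bound $k\ge s$ follows by taking $t=t_0$ in \eqref{est}.

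\subsection{Ill-posedness at diffusive zeros}

The following lemma does not use Assumption \ref{type}.

\begin{lemma}\label{box}
Let $p\ge0$ and $\ep>0$. Suppose that for a sequence $h\to0$ there are rectangles $[x_h-h,x_h+h]\times[t_h,t_h+h^2]$ in $\T\times[0,T]$ on which
$$b\le-\ep h^p,\qquad |a|+h|a_x|\le Ch^{p+2}.$$
Then \eqref{eq} is not well-posed in $C^\infty$.
\end{lemma}

\pf
Let $\psi$ be smooth, with $0\le\psi\le1$, $\psi=0$ on $[-\frac12,\frac12]$ and $\psi=1$ outside $(-1,1)$. For a large $N$, to be chosen, put
$$W=h^{N\psi((x-x_h)/h)} .$$
Constants may depend on $N$ and $k$, but not on $h$. We have $|\partial_x^iW|\le C(h^{-1}|\log h|)^iW$, so $|Q_k[W]|\le Ch^{-4}W$. On the rectangle, for small $h$,
$$P_k[W]=W\big(-2b+(3-2k)a_x+3aW_x/W\big)\ge\ep h^pW .$$
For $|x-x_h|\ge h$ we have $W=h^N$. So $P_k[W]\ge\ep h^pW-Ch^N$ for all $x$ and all $t\in[t_h,t_h+h^2]$.

Let $u$ be the solution with $u(t_h)=u_0$, and put
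$$I_k=\int_{t_h}^{t_h+2^{-k}h^2}\int_\T W\sum_{i\le k}|\partial_x^iu|^2\,dx\,dt .$$
Use \eqref{back} with a cutoff $\theta$ which equals $1$ on the first half of this time interval and satisfies $|\theta'|\le Ch^{-2}$. This gives
$$\int W|\partial_x^ku_0|^2\,dx+h^pI_{k+1}\le Ch^{-4}I_k+Ch^N\sup_t\|u\|_{k+1}^2 .$$
By iteration, with $A=(p+4)(k+1)$,
\be\label{iter}
\int W|\partial_x^ku_0|^2\,dx\le Ch^{-A}\Big(\sup_t\|u\|_0^2+h^N\sup_t\|u\|_{k+1}^2\Big).
\ee

Suppose that \eqref{eq} is well-posed. Then there are integers $k\ge1$ and $k'\ge0$ such that $\sup_t\|u\|_0\le C\|u_0\|_{k-1}$ and $\sup_t\|u\|_{k+1}\le C\|u_0\|_{k'}$. Choose $\nu>A$, and then $N=2\nu k'+1$. Take $u_0=\varphi((x-x_h)/h^\nu)$ for a fixed non-zero $\varphi\in C_c^\infty(\R)$. For small $h$ it is supported where $W=1$, and $\|u_0\|_i^2$ is comparable to $h^{\nu-2\nu i}$. Now \eqref{iter} gives
$$h^{-2\nu k}\le Ch^{-A}\big(h^{-2\nu(k-1)}+h\big),$$
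which is false as $h\to0$.
\done

Let $(z,t_0)$ be a diffusive zero which is not absorbing. Choose $t_h$ so that $t_0\in[t_h,t_h+h^2]\subset[0,T]$. If $p=0$, then $b<0$ and $a=a_x=0$ at $(z,t_0)$, and Lemma \ref{box} applies with $x_h=z$. If $p\ge1$, the zero lies on a singular curve, along which $a=O((x-z)^{p+2})$. On at least one side of the curve, $b\le-\ep|x-z|^p$. So the lemma applies with $x_h=z+2h$ or $x_h=z-2h$. We have now shown that condition (i) is necessary.

\subsection{Ill-posedness when $\bar\delta<0$}

We first show that positive average diffusion smooths the solution, even across transparent zeros.

\begin{lemma}\label{smoothing}
Suppose that $a$ has no zeros or only transparent zeros, and that $\bar\delta>0$ on $[0,T]$. There is $k_0$ such that $\|u(T)\|_s\le C_s\|u(0)\|_{k_0}$ for every $s$.
\end{lemma}

\pf
After a reflection, $a\ge0$, and so $c<0$ on $Z$. Fix a large $k_0$. Let $\Phi$ be the weight \eqref{Phi} with $k(t)=k_0+Kt$, where $K>0$ is arbitrary, and with $q=\bar\delta a$. Then $\Phi_t\le C(1+\log\lambda)$.

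Near $z\in Z$, which we place at the origin, put $V_z=x\lambda^{2/m}$. We compute
$$\{\omega,V_z\}=\lambda^{2/m}\Big(3a\xi^2-c-\frac2m\,x(a_x\xi^2-c_x)\frac{\xi^2}{\lambda^2}\Big).$$
If the support of $\chi_z$ is small, then $0\le xa_x\le\frac54ma$ there, and the expression in parentheses is at least $\frac12a\xi^2+\frac12|\gamma|$. Since $m$ is even, $1+V_z^2\le2+x^m\lambda^2$. Therefore, for some $\ep_0>0$ depending on $R$,
$$\{\omega,\arctan V_z\}\ge\ep_0\lambda^{2/m}.$$
The weight $\Psi=\Phi-\ep\sum_z\chi_z\arctan V_z$ satisfies \eqref{symb} and \eqref{order}. The terms in its bracket which contain $\chi_z'$ are at most $\ep C'a\xi^2+C$, where $C'$ depends only on the cutoffs. Choose $\ep$ with $\ep C'\le\frac12\min\bar\delta$. Then
$$\Psi_t+\{\omega,\Psi\}-\beta_0\xi^2\le C(1+\log\lambda)-\frac12\bar\delta a\xi^2-\ep\ep_0\sum_z\chi_z\lambda^{2/m}.$$
The right side is bounded above, because $a$ has a positive lower bound outside the set where some $\chi_z$ equals $1$. Lemma \ref{heart} and \eqref{order} give the result with $s=(k_0+KT)/\vartheta-C_1$, and $K$ was arbitrary.
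\done

Suppose now that (ii) fails at some time. The zeros which are not transparent form a closed set, and $\bar\delta$ is continuous where it is defined. So (ii) fails throughout an interval $[t_1,t_2]$. Reversing time replaces $L$ by $-L$. This preserves transparent zeros and changes the sign of $\bar\delta$. If \eqref{eq} were well-posed, Lemma \ref{smoothing} and \eqref{est} would give
$$\|u(t_1)\|_s\le C_s\|u(t_2)\|_{k_0}\le C_s'\|u(t_1)\|_k$$
for a fixed $k$, every $s$, and every smooth $u(t_1)$. This is false for $s>k$. The proofs of Theorems \ref{main} and \ref{loss} are complete.

\section{Coefficients of finite regularity}

If one works in a single Sobolev space and the diffusion is effective at the zeros, then neither Assumption \ref{smooth} nor Assumption \ref{type} is needed. The regularity required of the coefficients below is that of \cite[Assumption 1]{AW}. When $a$ has no zeros, the theorem reduces to \cite[Theorem 1]{AW}.

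\begin{theorem}\label{finite}
Let $n\ge4$ be an integer. Suppose that $a\in C([0,T];C^{n+3})$, $b\in C([0,T];C^{n+2})$ and $a_t,b_t,c,d\in C([0,T];C^n)$. Suppose that $\beta_n>0$ and $\beta_{n-3}>0$ at every zero of $a$, and that $\bar\delta(t)\ge0$ whenever $a(\cdot,t)$ has no zeros. Then for $u_0\in H^n$ and $f\in L^1([0,T];H^n)$, equation \eqref{eq} has a unique solution in $L^\infty([0,T];H^n)$ with $u(0)=u_0$. It belongs to $C([0,T];H^{n'})$ for all $n'<n$, and it satisfies \eqref{est} with $k=s=n$.
\end{theorem}

\pf
Let $j$ be $n$ or $n-3$. Carry out the construction in the proof of Lemma \ref{choice} with $B=\beta_j$, with $Z$ empty, and with $Y$ the whole zero set of $a$. That construction uses only (ii) and the conclusions of Lemma \ref{good}, which hold here with $p'=0$. It gives a function $\phi$ with
$$\beta_j-3a\phi_x\ge0,\qquad \phi\in C([0,T];C^{n+3}),\qquad \phi_t\in C([0,T];C^n).$$
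The function $v=e^\phi u$ solves an equation $v_t=\widetilde Lv+e^\phi f$ of the form \eqref{eq}. Its leading coefficients are $a$ and $b-3a\phi_x$, and all of its coefficients lie in $C([0,T];C^n)$. For this equation $P_j[1]=-2(\beta_j-3a\phi_x)\le0$. The integrations by parts which led to \eqref{ident}, with $W=1$ and $k=0,j$, therefore give
$$\langle\widetilde Lv,v\rangle+\langle\partial_x^j\widetilde Lv,\partial_x^jv\rangle\le C\|v\|_j^2,\qquad v\in H^{j+3}.$$
With $j=n$, projection onto trigonometric polynomials gives approximate solutions which are bounded in $L^\infty([0,T];H^n)$ and equicontinuous in $H^{n-3}$. A limit solves the equation and satisfies the estimate, and its continuity follows by interpolation. With $j=n-3$, the inequality applies to the difference of two solutions in $L^\infty([0,T];H^n)$, and it gives uniqueness.
\done

\section{Remarks on zeros which change type}

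One might hope that Theorem \ref{main} holds without Assumption \ref{type}, with (i) and (ii) simply checked at each time. This is false, even for analytic coefficients. Consider
\be\label{counter}
u_t=\sin^6(x)u_{xxx}+(\sin^2(x)-t^2)(\sin^2(x)-16t^2)u_{xx}.
\ee
The zeros of $a$ are at $x=0$ and $x=\pi$, and they are absorbing at every time: $p=0$ for $t>0$, and $p=4$ for $t=0$. By Theorem \ref{loss}, equation \eqref{counter} is well-posed in every $H^s$ on each interval $[t_1,T]$ with $t_1>0$. So is each equation obtained by freezing its coefficients at one time. However, the hypotheses of Lemma \ref{box} hold with $p=4$, $x_h=8h$ and $t_h=4h$. Thus \eqref{counter} is not well-posed in $C^\infty$ on $[0,T]$.

A criterion which allows changes of type must therefore take account of how the coefficients vary in time. We do not have such a criterion. Nor have we classified the case in which $a$ and $b$ vanish to infinite order at the same point.

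\end{document}
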